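\documentclass[10pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RT}{{\mathbb{R}^3}}
\newcommand{\irt}{\int_{\RT}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf Infinitely many positive solutions for a Schr\"odinger-Poisson system: a short proof by convexity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of d'Avenia, Pomponio and Vaira on the existence of infinitely many non-radial positive solutions of
\[
\left\{
\begin{array}{ll}
-\Delta u+u+V(|x|)\phi u=|u|^{p-1}u,& x\in\RT,\\
-\Delta\phi=V(|x|)u^2,& x\in\RT,
\end{array}
\right.
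\]
with $1<p<5$. The solutions are found by minimizing a convex functional on a ball and then maximizing over a rectangle. No operator is inverted, no fixed point theorem is used, and the energy is never expanded asymptotically. It is enough that $V\ge0$ be bounded and comparable to $|x|^{-m}$ at infinity, for some $m\ge\frac12$.
\end{abstract}

\section{Introduction and main results}

The subject of this note is the Schr\"odinger-Poisson system
\begin{equation}
\left\{
\begin{array}{ll}
-\Delta u+u+V(x)\phi u=|u|^{p-1}u,& x\in\RT,\\
-\Delta\phi=V(x)u^2,& x\in\RT,
\end{array}
\right.
\tag{$\mathcal{SP}$}\label{SP}
\end{equation}
where $1<p<5$ and $V$ is bounded, measurable and non-negative.

Systems of this type go back to Benci and Fortunato \cite{BF}. They describe a charged standing wave in its own electrostatic field; see also \cite{CV,Ru}. Given $u\in H^1(\RT)$, the second equation is solved in $D^{1,2}(\RT)$ by
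\[
\phi_u(x)=\frac1{4\pi}\irt\frac{V(y)u^2(y)}{|x-y|}\,dy,
\]
so that \eqref{SP} amounts to the single equation
\begin{equation}
-\Delta u+u+V(x)\phi_uu=|u|^{p-1}u,\qquad u\in H^1(\RT).
\tag{$\mathcal{SP}'$}\label{SP'}
\end{equation}
Its positive solutions are the non-zero critical points of
\[
I(u)=\frac12\irt\left(|\nabla u|^2+u^2\right)+\frac14\irt V\phi_uu^2-\frac1{p+1}\irt(u^+)^{p+1}.
\]

Throughout, $V$ is radial and
\begin{itemize}
\item[(V)] for some $m\ge\frac12$ and $a_2\ge a_1>0$, one has $\dfrac{a_1}{r^m}\le V(r)\le\dfrac{a_2}{r^m}$ for all large $r$.
\end{itemize}

\begin{thm}\label{main}
Under assumption {\rm(V)}, equation \eqref{SP'} has infinitely many non-radial positive solutions, and their energies are unbounded.
\end{thm}

The solutions are close to sums of translates of the positive radial solution $U\in H^1(\RT)$ of
\begin{equation}\label{limit}
-\Delta U+U=U^p\qquad\hbox{in }\RT.
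\end{equation}
Given an integer $k$ and $r>0$, put
\[
P_j=\Big(r\cos\frac{2(j-1)\pi}k,\ r\sin\frac{2(j-1)\pi}k,\ 0\Big),\qquad
U_{P_j}=U(\cdot-P_j),\qquad z_r=\sum_{j=1}^kU_{P_j}.
\]
Let $H_s$ consist of the functions in $H^1(\RT)$ which are even in $x_2$ and in $x_3$, and invariant under the rotation by $2\pi/k$ about the $x_3$-axis. Theorem \ref{main} is contained in the next statement.

\begin{thm}\label{main2}
Assume {\rm(V)}. There are $r_1>r_0>0$ and $C>0$ such that, for every sufficiently large $k$, equation \eqref{SP'} has a non-radial positive solution $u_k=z_{r_k}+w_k$ with
\[
r_k\in[r_0k\log k,\ r_1k\log k],\qquad w_k\in H_s,\qquad
\|w_k\|_{H^1}^2\le\frac{Ck}{(k\log k)^{2m}}.
\]
In particular $\|w_k\|_{H^1}\to0$. Moreover $I(u_k)\to+\infty$.
\end{thm}

For $V(r)=ar^{-m}+O(r^{-m-\theta})$ with $a,\theta>0$ and $m>\frac32$, which is a special case of (V), these are the two theorems of d'Avenia, Pomponio and Vaira \cite{DPV}. Their proof follows the scheme devised by Wei and Yan \cite{WY} for the nonlinear Schr\"odinger equation. So do the work of Li, Peng and Yan \cite{LPY}, who allow a radial coefficient in the nonlinearity, and later variants such as \cite{Liu,WTH}. In this scheme one inverts a projected linearized operator, finds a correction $w(r)$ by the contraction principle, and expands $I(z_r+w(r))$. All the errors have to be smaller than the interaction between neighbouring bumps, and this accounts for much of the work. For the equation without the non-local term there are also max-min constructions, due to Devillanova and Solimini \cite{DS}, Cerami, Passaseo and Solimini \cite{CPS}, and Molle and Passaseo \cite{MP}. There one minimizes under local Nehari and barycentre constraints, and then studies the shape and decay of the minimizers and their Lagrange multipliers.

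We also use a max-min, but we leave the height $t$ of the bumps free and impose no orthogonality, Nehari or barycentre condition. With $z_r'=\partial z_r/\partial r$ and the scalar product of $H^1(\RT)$, we set
\begin{equation}\label{E}
E(t,r,w)=I(tz_r+w)+\frac12(w,z_r)^2+\frac12(w,z_r')^2,\qquad w\in H_s.
\end{equation}
We minimize $E$ over small $w$, and maximize the minimum $F(t,r)$ over a rectangle. Three observations make the argument short.
\begin{itemize}
\item $E$ is uniformly convex in $w$. The non-local term is itself convex, so it plays no part in the proof of this fact.
\item Being a minimum, $F(t,r)$ is at most $I(tz_r)$, with no error term. A lower bound is needed at one point only, and we choose a point where the interaction of the bumps is negligible. Rough one-sided bounds therefore replace the expansion of the energy.
\item Comparing the two bounds gives a single inequality, \eqref{key}, which shows both that the max-min point is interior and that $w_k\to0$.
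\end{itemize}
The finer asymptotics found in the course of the proof in \cite{DPV}, such as $r_k\sim\frac m\pi k\log k$, are not part of the theorems, and we do not recover them.

The ansatz $z_r$, the space $H_s$ and the passage to the limit in one sector in Lemma \ref{convex} come from \cite{WY}. Eliminating the convex variables by minimization is the saddle point reduction of \cite{Am,LLM}. Replacing constraints by squares in order to gain convexity is a familiar device in optimization \cite{He}, and Step 3 below is Danskin's argument \cite{Da}. Apart from textbook material, we quote only the decay and the nondegeneracy of $U$.

\section{Notation and preliminaries}

Our conventions are these:
\begin{itemize}
\item $(\cdot,\cdot)$ and $\|\cdot\|$ are the scalar product and the norm of $H^1(\RT)$, and $|\cdot|_q$ is the norm of $L^q(\RT)$;
\item $B_\rho(P)$ is the ball in $\RT$ with centre $P$ and radius $\rho$;
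\item $k$ is always large, and always
\begin{equation}\label{range}
r\ge r_0k\log k,\quad r_0:=\frac m4,\qquad\hbox{so that}\qquad \ell:=\frac{2r}k\ge\frac m2\log k;
\end{equation}
\item $c,C$ are positive constants which depend only on $p$ and $V$ and may change at each occurrence; constants with a subscript are fixed.
\end{itemize}

By Hardy's inequality $|\phi_u|_\infty\le C\|u\|^2$. The functional $I$ is of class $C^2$ on $H^1(\RT)$, and $I'$ is bounded on bounded sets. The second derivative of $\frac14\int V\phi_uu^2$ in the direction $v$ is $\int V\phi_uv^2+2\int|\nabla\psi|^2\ge0$, where $\psi\in D^{1,2}(\RT)$ solves $-\Delta\psi=Vuv$. Hence
\begin{equation}\label{second}
I''(u)[v,v]\ge\|v\|^2-p\irt|u|^{p-1}v^2 .
\end{equation}
Since $I$ is invariant under $O(3)$, its gradient $\nabla I(u)$ lies in $H_s$ whenever $u$ does. If $I'(u)=0$ and $u\ne0$, testing with $u^-$ gives $u\ge0$. As $V\phi_u$ is bounded, elliptic regularity and the strong maximum principle then show that $u$ is a positive solution of \eqref{SP'}.

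We use two classical properties of $U$ (see \cite{GNN,Kw} and \cite[Lemma 8.6]{AM}). The first is its decay:
\begin{equation}\label{decay}
\frac{c\,e^{-|x|}}{1+|x|}\le U(x)\le Ce^{-|x|},\qquad|\nabla U|\le CU.
\end{equation}
The second is its nondegeneracy: if $v\in H^1(\RT)\setminus\{0\}$ is orthogonal in $H^1(\RT)$ to $U,\partial_1U,\partial_2U,\partial_3U$, then
\begin{equation}\label{nondeg}
p\irt U^{p-1}v^2<\|v\|^2 .
\end{equation}
By \eqref{limit}, $U\in H^3(\RT)$. So $r\mapsto z_r$ is a $C^2$ curve in $H_s$, and by the triangle inequality
\begin{equation}\label{curve}
\|z_r'\|+\|z_r''\|\le Ck .
\end{equation}

Finally, consider the sector
\[
\Omega=\{x\in\RT:\ |x-P_1|\le|x-P_j|\ \hbox{ for all }j\}.
\]
If a function is invariant under the rotation by $2\pi/k$, its integral over $\RT$ is $k$ times its integral over $\Omega$. For $x\in\Omega$ and $2\le j\le k$,
\begin{equation}\label{dist}
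|x-P_j|\ge\frac12|P_1-P_j|=r\sin\frac{(j-1)\pi}k\ge\ell\min\{j-1,\ k-j+1\}.
\end{equation}
The bound on $|P_1-P_j|$ also shows that $B_\ell(P_1)\subset\Omega$. Put $h=z_r-U_{P_1}=\sum_{j\ge2}U_{P_j}$. Summing a geometric series, and using $\int_\Omega h\le\int_\Omega z_r=\irt U$, we get
\begin{equation}\label{tail}
0\le h\le Ce^{-\ell}\ \hbox{ in }\Omega,\qquad\int_\Omega h^2\le Ce^{-\ell},\qquad z_r\le C\ \hbox{ in }\RT .
\end{equation}

\section{Proof of Theorem \ref{main2}}

The functional $E$ defined in \eqref{E} is of class $C^1$ in $(t,r,w)$ and of class $C^2$ in $w$. We study it for
\begin{equation}\label{region}
|t-1|\le\delta,\qquad r\ge r_0k\log k,\qquad w\in\mathcal B:=\{w\in H_s:\ \|w\|\le\delta\},
\end{equation}
where $\delta\in(0,\frac12)$ is small and independent of $k$.

\subsection{The auxiliary functional}

We first show that $E$ is uniformly convex in $w$.

\begin{lem}\label{convex}
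If $\delta$ is small and $k$ is large, then for $t,r$ as in \eqref{region} and $w,\tilde w\in\mathcal B$,
\begin{equation}\label{conv}
E(t,r,\tilde w)\ge E(t,r,w)+\partial_wE(t,r,w)[\tilde w-w]+\delta\|\tilde w-w\|^2 .
\end{equation}
\end{lem}

\begin{proof}
It suffices to find $\delta$ such that, for large $k$, we have $\partial_w^2E[v,v]\ge2\delta\|v\|^2$ in the region \eqref{region} for all $v\in H_s$. Suppose there is none. By \eqref{second}, there are then sequences (we omit the index) $k\to\infty$, $r$, $t\to1$, and $w,v\in H_s$ with $\|w\|\to0$ and $\|v\|^2=k$, such that
\begin{equation}\label{contra}
1+\frac{(v,z_r)^2+(v,z_r')^2}k\le\frac pk\irt|tz_r+w|^{p-1}v^2+o(1).
\end{equation}
The norm of $v$ in $H^1(\Omega)$ is $1$, and $B_\ell(P_1)\subset\Omega$ with $\ell\to\infty$. So a subsequence of $v(\cdot+P_1)$ converges, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, to a function $\bar v$ which is even in $x_2$ and in $x_3$ and satisfies $\|\bar v\|\le1$.

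For each $\varepsilon>0$ we have $|tz_r+w|^{p-1}\le(1+\varepsilon)(tz_r)^{p-1}+C_\varepsilon|w|^{p-1}$. By the H\"older and Sobolev inequalities, $\int|w|^{p-1}v^2\le C\|w\|^{p-1}k=o(k)$. Moreover, by \eqref{tail} and since $U$ vanishes at infinity,
\[
\frac1k\irt z_r^{p-1}v^2=\int_\Omega(U_{P_1}+h)^{p-1}v^2\to\irt U^{p-1}\bar v^2 .
\]
Thus \eqref{contra} implies
\begin{equation}\label{contra2}
p\irt U^{p-1}\bar v^2\ge1\ge\|\bar v\|^2,\qquad|(v,z_r)|+|(v,z_r')|=O(\sqrt k).
\end{equation}
On the other hand $\sum_{j\ge2}\big(U_{P_j}^p+|\partial_r(U_{P_j}^p)|\big)\le Ch$, and $h$ tends to $0$ in the norm of $L^2(\Omega)$. Hence, by \eqref{limit},
\begin{align*}
\frac{(v,z_r)}k&=\int_\Omega v\sum_jU_{P_j}^p\to\irt\bar v\,U^p=(\bar v,U),\\
\frac{(v,z_r')}k&=\int_\Omega v\sum_j\partial_r(U_{P_j}^p)\to-\irt\bar v\,\partial_1(U^p)=-(\bar v,\partial_1U).
\end{align*}
Both limits vanish by \eqref{contra2}, and $\bar v$ is orthogonal to $\partial_2U$ and $\partial_3U$ by parity. The first part of \eqref{contra2} shows that $\bar v\ne0$, and it contradicts \eqref{nondeg}.
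\end{proof}

Next we check that the two squares in \eqref{E} create no spurious critical points.

\begin{lem}\label{natural}
If $\delta$ is small, $k$ is large, and $(t,r,w)$ is a critical point of $E$ satisfying \eqref{region}, then $u=tz_r+w$ is a critical point of $I$, and $I(u)=E(t,r,w)$.
\end{lem}

\begin{proof}
Let $\lambda=(w,z_r)$ and $\mu=(w,z_r')$. The equations $\partial_wE=0$, $\partial_tE=0$ and $\partial_rE=0$ read
\[
\nabla I(u)=-\lambda z_r-\mu z_r',\qquad(\nabla I(u),z_r)=0,\qquad t(\nabla I(u),z_r')=-(w,\lambda z_r'+\mu z_r'').
\]
Together with \eqref{curve}, they give
\[
\|\lambda z_r+\mu z_r'\|^2=-\mu(\nabla I(u),z_r')=\frac\mu t(w,\lambda z_r'+\mu z_r'')\le C\delta k(\lambda^2+\mu^2).
\]
On $B_1(P_1)$ the functions $z_r$ and $z_r'$ differ by at most $Ch=o(1)$ from $U_{P_1}$ and $-\partial_1U_{P_1}$. Since $U$ and $\partial_1U$ are linearly independent in $L^2(B_1(0))$,
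\[
\|\lambda z_r+\mu z_r'\|^2\ge k\int_{B_1(P_1)}(\lambda z_r+\mu z_r')^2\ge ck(\lambda^2+\mu^2).
\]
If $C\delta<c$, it follows that $\lambda=\mu=0$, which proves both claims.
\end{proof}

\subsection{The reduced functional}

The following rough bounds are all we need to know about the energy of $z_r$. They are proved in the Appendix.

\begin{prop}\label{energy}
Let $C_0=\big(\frac12-\frac1{p+1}\big)\irt U^{p+1}$. There are $c_1,c_2,C_1>0$ such that, for $\delta$ small, $k$ large and $t,r$ as in \eqref{region},
\begin{align}
I(tz_r)&\le k\Big[C_0-c_1(t-1)^2-c_1\frac kr\,e^{-2\pi r/k}+C_1r^{-2m}\Big],\label{up}\\
I(z_r)&\ge k\Big[C_0+2c_2r^{-2m}-Ce^{-2r/k}\Big],\label{low}\\
\|I'(z_r)\|^2&\le Ck\Big[r^{-3m}+e^{-2r/k}\Big].\label{grad}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $\delta$ so small that Lemmas \ref{convex}, \ref{natural} and Proposition \ref{energy} apply. Fix also $r_1>2m$ such that
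\begin{equation}\label{r1}
C_1r_1^{-2m}<c_2(2m)^{-2m}.
\end{equation}
For $s=(t,r)$ in the rectangle $Q=[1-\delta,1+\delta]\times[r_0k\log k,\ r_1k\log k]$, define
\[
F(s)=\min_{w\in\mathcal B}E(s,w).
\]
As $E(s,\cdot)$ is continuous and convex on $\mathcal B$, the minimum is attained at some $w(s)$. There $\partial_wE(s,w(s))[\tilde w-w(s)]\ge0$ for all $\tilde w\in\mathcal B$, so \eqref{conv} gives
\begin{equation}\label{growth}
F(s)+\delta\|\tilde w-w(s)\|^2\le E(s,\tilde w)\qquad\hbox{for all }\tilde w\in\mathcal B.
\end{equation}
For fixed $k$, the derivative $\partial_sE$ is bounded on $Q\times\mathcal B$. Hence $F$ is Lipschitz continuous and attains its maximum on $Q$. From now on $s=(t,r)$ is a maximum point, and $w=w(s)$.

\medskip\noindent{\it Step 1: a lower bound for $F(s)$.}
Let $\rho=2mk\log k$. Then $(1,\rho)\in Q$ and $e^{-2\rho/k}=k^{-4m}=o(\rho^{-2m})$. By \eqref{conv}, \eqref{low} and \eqref{grad}, for large $k$ and every $\tilde w\in\mathcal B$,
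\begin{align*}
E(1,\rho,\tilde w)&\ge I(z_\rho)+I'(z_\rho)[\tilde w]+\delta\|\tilde w\|^2\\
&\ge I(z_\rho)-\frac{\|I'(z_\rho)\|^2}{4\delta}\ge k\big[C_0+c_2\rho^{-2m}\big].
\end{align*}
Therefore $F(s)\ge F(1,\rho)\ge k[C_0+c_2\rho^{-2m}]$.

\medskip\noindent{\it Step 2: $(s,w)$ is an interior point of $Q\times\mathcal B$.}
Taking $\tilde w=0$ in \eqref{growth}, we find $F(s)+\delta\|w\|^2\le I(tz_r)$. By Step 1 and \eqref{up},
\begin{equation}\label{key}
\frac{c_2}{\rho^{2m}}+c_1\frac kr\,e^{-2\pi r/k}+c_1(t-1)^2+\frac\delta k\|w\|^2\le\frac{C_1}{r^{2m}} .
\end{equation}
Each term on the left excludes one part of the boundary. The first excludes $r=r_1k\log k$, by \eqref{r1}. The second excludes $r=r_0k\log k$ for large $k$, because there it equals $4c_1k^{-\pi m/2}/(m\log k)$, and $\pi m/2<2m$. The last two give
\begin{equation}\label{small}
c_1k(t-1)^2+\delta\|w\|^2\le\frac{Ck}{(k\log k)^{2m}} .
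\end{equation}
The right-hand side tends to $0$, since $m\ge\frac12$. So $|t-1|<\delta$ and $\|w\|<\delta$ for large $k$.

\medskip\noindent{\it Step 3: $(s,w)$ is a critical point of $E$.}
Here $k$ is fixed. Since $w$ is an interior minimum point, $\partial_wE(s,w)=0$. For $\sigma\in Q$ we have $F(s)\ge F(\sigma)=E(\sigma,w(\sigma))$. Thus \eqref{growth} and the mean value theorem give
\[
\delta\|w(\sigma)-w\|^2\le E(s,w(\sigma))-E(\sigma,w(\sigma))=\partial_sE(\xi,w(\sigma))\cdot(s-\sigma)
\]
for some $\xi$ between $s$ and $\sigma$. The right-hand side is $O(|s-\sigma|)$, so $w(\sigma)\to w$ as $\sigma\to s$. Now take $\sigma=s-\varepsilon e$ with $e\in\R^2$, divide by $\varepsilon$, and let $\varepsilon\to0^+$. We obtain $\partial_sE(s,w)\cdot e\ge0$ for every $e$, that is, $\partial_sE(s,w)=0$.

\medskip\noindent{\it Step 4: conclusion.}
By Lemma \ref{natural}, $u_k=tz_r+w$ is a critical point of $I$ with $I(u_k)=F(s)\ge kC_0$. It is therefore a positive solution of \eqref{SP'}, and $I(u_k)\to+\infty$. Set $r_k=r$ and $w_k=(t-1)z_r+w\in H_s$. Since $\|z_r\|^2=k\int U_{P_1}^pz_r\le Ck$, the bound on $\|w_k\|$ follows from \eqref{small}.

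Finally, let $P=(0,0,r)$, so that $|P|=|P_1|$. We have $z_r\ge c$ on $B_1(P_1)$ and $z_r\le Cke^{-r}$ on $B_1(P)$. As $\|w_k\|\to0$, the $L^2$ norms of $u_k$ on these two balls differ for large $k$. Hence $u_k$ is not radial.
\end{proof}

\appendix

\section{Appendix}

Here we prove Proposition \ref{energy}. We write $z=z_r$, and begin with the non-local term.

\begin{lem}\label{coulomb}
For $k$ large and $r$ as in \eqref{range},
\[
|\phi_z|_\infty\le Cr^{-m},\qquad ckr^{-2m}\le\irt V\phi_zz^2\le Ckr^{-2m}.
\]
\end{lem}

\begin{proof}
Since $r\le(1+|x|)(1+|x-P_j|)$, assumption (V) gives $V(x)\le Cr^{-m}(1+|x-P_j|)^m$ for all $x$ and $j$. As $z$ is bounded, \eqref{decay} yields
\[
Vz^2\le C\sum_jVU_{P_j}\le Cr^{-m}\sum_je^{-|x-P_j|/2}.
\]
In particular $\int Vz^2\le Ckr^{-m}$. The Newtonian potential of $e^{-|x|/2}$ is at most $C/(1+|x|)$. So for $x\in\Omega$, by \eqref{dist} and \eqref{range},
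\[
\phi_z(x)\le Cr^{-m}\sum_j\frac1{1+|x-P_j|}\le Cr^{-m}\Big(1+\frac{\log k}\ell\Big)\le Cr^{-m}.
\]
By symmetry $\phi_z\le Cr^{-m}$ in $\RT$, and both upper bounds follow. For the lower bound, note that on each of the $k$ disjoint balls $B_1(P_j)$ we have $Vz^2\ge cr^{-m}$, and hence also $\phi_z\ge cr^{-m}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
Let $A=\irt U^{p+1}$ and $\tau=\irt U_{P_1}^ph$. By \eqref{limit}, symmetry and the convexity inequality $z^p\ge U_{P_1}^p+pU_{P_1}^{p-1}h$,
\[
\|z\|^2=k\irt U_{P_1}^pz=k(A+\tau),\qquad\irt z^{p+1}=k\irt U_{P_1}z^p\ge k(A+p\tau).
\]
With Lemma \ref{coulomb}, this gives
\[
\frac{I(tz)}k\le A\Big(\frac{t^2}2-\frac{t^{p+1}}{p+1}\Big)-\tau\Big(\frac{p\,t^{p+1}}{p+1}-\frac{t^2}2\Big)+C_1r^{-2m}.
\]
Since $p>1$, for $t$ near $1$ the first term is at most $C_0-c(t-1)^2$, and the bracket multiplying $\tau$ is at least $c$. Moreover $|P_1-P_2|\le2\pi r/k$, so by \eqref{decay}
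\[
\tau\ge\int_{B_1(P_1)}U_{P_1}^pU_{P_2}\ge c\,\frac kr\,e^{-2\pi r/k}.
\]
This proves \eqref{up}.

Next let $g=z^p-\sum_jU_{P_j}^p$, so that $0\le g\le Cz$. In $\Omega$ we have $g\le z^p-U_{P_1}^p\le pz^{p-1}h\le Ce^{-\ell}$ by \eqref{tail}, and by symmetry $g\le Ce^{-\ell}$ in $\RT$. Since $\irt z=k\irt U$,
\begin{equation}\label{g}
\irt gz+\irt g^2\le Cke^{-\ell}=Cke^{-2r/k}.
\end{equation}
Now $-\Delta z+z=z^p-g$. It follows that $\int z^{p+1}=\|z\|^2+\int gz$, and that
\begin{align*}
I(z)&=\Big(\frac12-\frac1{p+1}\Big)\|z\|^2+\frac14\irt V\phi_zz^2-\frac1{p+1}\irt gz,\\
\|I'(z)\|^2&\le|V\phi_zz-g|_2^2\le2|V\phi_z|_\infty\irt V\phi_zz^2+2\irt g^2 .
\end{align*}
As $\|z\|^2\ge kA$, Lemma \ref{coulomb} and \eqref{g} give \eqref{low} and \eqref{grad}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am}
H. Amann, {\it Saddle points and multiple solutions of differential equations}, Math. Z., {\bf 169}, (1979), 127--166.

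\bibitem{AM}
A. Ambrosetti, A. Malchiodi, Perturbation Methods and Semilinear Elliptic Problems on $\R^n$, Birkh\"auser, 2006.

\bibitem{BF}
V. Benci, D. Fortunato, {\it An eigenvalue problem for the Schr\"odinger-Maxwell equations}, Topol. Methods Nonlinear Anal., {\bf 11}, (1998), 283--293.

\bibitem{CPS}
G. Cerami, D. Passaseo, S. Solimini, {\it Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients}, Comm. Pure Appl. Math., {\bf 66}, (2013), 372--413.

\bibitem{CV}
G. Cerami, G. Vaira, {\it Positive solutions for some non-autonomous Schr\"odinger-Poisson systems}, J. Differential Equations, {\bf 248}, (2010), 521--543.

\bibitem{Da}
J. M. Danskin, {\it The theory of max-min, with applications}, SIAM J. Appl. Math., {\bf 14}, (1966), 641--664.

\bibitem{DPV}
P. d'Avenia, A. Pomponio, G. Vaira, {\it Infinitely many positive solutions for a Schr\"odinger-Poisson system}, Nonlinear Anal., {\bf 74}, (2011), 5705--5721; arXiv:1001.5363.

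\bibitem{DS}
G. Devillanova, S. Solimini, {\it Min-max solutions to some scalar field equations}, Adv. Nonlinear Stud., {\bf 12}, (2012), 173--186.

\bibitem{GNN}
B. Gidas, W.-M. Ni, L. Nirenberg, {\it Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, in Mathematical Analysis and Applications, Part A, Academic Press, 1981, 369--402.

\bibitem{He}
M. R. Hestenes, {\it Multiplier and gradient methods}, J. Optim. Theory Appl., {\bf 4}, (1969), 303--320.

\bibitem{Kw}
M. K. Kwong, {\it Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal., {\bf 105}, (1989), 243--266.

\bibitem{LLM}
A. C. Lazer, E. M. Landesman, D. R. Meyers, {\it On saddle point problems in the calculus of variations, the Ritz algorithm, and monotone convergence}, J. Math. Anal. Appl., {\bf 52}, (1975), 594--614.

\bibitem{LPY}
G. Li, S. Peng, S. Yan, {\it Infinitely many positive solutions for the nonlinear Schr\"odinger-Poisson system}, Commun. Contemp. Math., {\bf 12}, (2010), 1069--1092.

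\bibitem{Liu}
W. Liu, {\it Infinitely many positive solutions for the fractional Schr\"odinger-Poisson system}, Pacific J. Math., {\bf 287}, (2017), 439--464.

\bibitem{MP}
R. Molle, D. Passaseo, {\it Infinitely many positive solutions of nonlinear Schr\"odinger equations}, Calc. Var. Partial Differential Equations, {\bf 60}, (2021); arXiv:1912.12254.

\bibitem{Ru}
D. Ruiz, {\it The Schr\"odinger-Poisson equation under the effect of a nonlinear local term}, J. Funct. Anal., {\bf 237}, (2006), 655--674.

\bibitem{WTH}
T. Wang, X. Tian, W. He, {\it New type of multi-bump solutions for Schr\"odinger-Poisson systems}, Electron. J. Differential Equations, {\bf 2025}, (2025), No. 72, 1--14.

\bibitem{WY}
J. Wei, S. Yan, {\it Infinitely many positive solutions for the nonlinear Schr\"odinger equations in $\R^N$}, Calc. Var. Partial Differential Equations, {\bf 37}, (2010), 423--439.

\end{thebibliography}

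\end{document}
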